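\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=26mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Tt}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\BB}{\mathcal B}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\ba}{\mathbf a}
\newcommand{\bm}{\mathbf m}
\newcommand{\be}{\mathbf e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Weak formulations of the steady water waves equations]{Sharp Besov thresholds for the equivalence of weak formulations of the steady water waves equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the Besov spaces $B^\alpha_{r,s}$, with $0<\alpha<1$ and $1\le r,s\le\infty$, in which the velocity, stream function and Dubreil-Jacotin formulations of the steady water waves equations are equivalent for bounded weak solutions without stagnation. They are equivalent if and only if $\alpha r\ge1$ and $\alpha>7-4\sqrt3$.
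\end{abstract}
\maketitle

\section{Introduction}

Steady two-dimensional gravity waves on an ideal fluid of finite depth can be described in three ways. One may solve the Euler equations for the velocity and the pressure in the unknown fluid domain, or a semilinear elliptic equation for the stream function in the same domain. In the absence of stagnation one may also follow Dubreil-Jacotin, and solve a quasilinear elliptic equation for the height of the streamlines in a fixed strip. The last description underlies the existence theory of Constantin and Strauss for waves with vorticity \cite{CS04}, and its extension to weak solutions \cite{CS11}. For smooth flows the three descriptions carry the same information. For rough flows this is in doubt, because the passage from the first to the other two rests on Bernoulli's law, which is the steady form of the local conservation of energy.

Equivalence was proved for velocities with one Sobolev derivative by Constantin and Strauss \cite{CS11} and by Martin and Matioc \cite{MM}. Varvaruca and Zarnescu \cite{VZ} proved it for velocities of class $C^{0,\alpha}$ with $\alpha>1/3$, and asked what happens for smaller exponents; see \cite{SG} for a version with fixed mean depth. Their exponent comes from the commutator estimate of Constantin, E and Titi \cite{CET}. The natural setting for that estimate is the scale of Besov spaces $B^\alpha_{r,s}$, in which it applies to bounded solutions when $\alpha>\max\{1/3,1/r\}$. This leaves out flows with vortex sheets, which lie on the line $\alpha r=1$, although De Rosa and Inversi \cite{DI} have shown by another method that bounded solutions of bounded variation conserve energy. In the opposite direction, Choffrut and Sz\'ekelyhidi \cite{ChS} have constructed a profusion of bounded steady Euler flows by convex integration, with no claim of fractional regularity.

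Our main result, Theorem~\ref{tmain} in Section 4, settles the question for bounded solutions on the whole Besov scale with $0<\alpha<1$, all endpoints included. The three formulations are equivalent exactly when
\[\alpha r\ge1\qquad\text{and}\qquad \alpha>\alpha_*:=7-4\sqrt3=0.0717\ldots\]
The solutions may be discontinuous, and the free surface need only be Lipschitz. The two borderlines behave differently: equivalence holds in the largest space $B^{1/r}_{r,\infty}$ on the first, for $1<r<7+4\sqrt3$, and fails in the smallest space $B^{\alpha_*}_{\infty,1}$ on the second. The case $r=s=\infty$ answers the question of \cite{VZ}.

The proof of equivalence has two parts. We first show that the derivative of the Bernoulli function along the streamlines is a measure. As in \cite{CET,VZ} we regularize the equations, but the remainders need not be small at the outset. We gain regularity for the pressure and the slope of the streamlines by an iteration, which combines an elliptic estimate with Young's estimate for Stieltjes integrals \cite{Y}. (Gains of regularity for the pressure and along trajectories are known for time-dependent H\"older flows; see Isett \cite{I}.) We then show by a convexity argument that the measure vanishes. A related result of De Rosa, Inversi and Nesi \cite{DIN} excludes dissipation on rectifiable hypersurfaces; here no information on the support is needed.

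Section 5 contains two counterexamples, one for each borderline. The first is piecewise constant and has almost one derivative in $L^1$. It is built from laminates, in the manner of \cite{MS,K,ChS}. The idea of obtaining fractional regularity by measuring the pieces in such a construction is due to R\"uland, Zillinger and Zwicknagl \cite{RZZ}. The second is obtained by an iteration of the type introduced by Nash \cite{N} and brought to fluid dynamics by De Lellis and Sz\'ekelyhidi \cite{DS}. It uses K\"all\'en's device \cite{Ka} of absorbing errors into the amplitude of an oscillation.

\section{Classical formulations of the problem}

\subsection{The velocity formulation}
Fix the wave speed $c$ and the gravitational constant $g>0$. We take the density and the horizontal period to be $1$, and the atmospheric pressure to be $0$. With $\Tt=\Rr/\mathbb Z$, the fluid occupies
\[D_\eta=\{(x,y)\in\Tt\times\Rr:0<y<\eta(x)\}.\]
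The relative velocity $\bu=(u-c,v)$ and the pressure $P$ satisfy
\[\nabla\cdot\bu=0,\qquad(\bu\cdot\nabla)\bu+\nabla(P+gy)=0\qquad\text{in }D_\eta.\]
The field $\bu$ is tangent to the bed and to the surface, and $P=0$ on the surface. Stagnation is excluded by the assumption $u<c$.

\subsection{The stream function formulation}
The stream function $\psi$ and the constant $p_0<0$ are determined by
\begin{gather}
\psi_y=u-c,\qquad\psi_x=-v,\label{psi}\\
\psi=0\ \text{ on }y=\eta(x),\qquad\psi=-p_0\ \text{ on }y=0.\label{psibc}
\end{gather}
Bernoulli's law states that $F=P+\frac12|\nabla\psi|^2+gy$ is constant on each streamline. In other words, for some function $\Gamma$ on $[p_0,0]$,
\begin{equation}\label{bern}
P=\Gamma(-\psi)-\tfrac12|\nabla\psi|^2-gy.
\end{equation}
It leads to the equation $\Delta\psi=-\Gamma'(-\psi)$, with $|\nabla\psi|^2+2gy=2\Gamma(0)$ on the surface. We have absorbed into $\Gamma$ the constant called $Q/2$ in \cite{VZ}, since the normalization $\Gamma(0)=0$ has no meaning for discontinuous $\Gamma$.

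\subsection{The height formulation}
The map $(x,y)\mapsto(q,p)=(x,-\psi(x,y))$ takes $D_\eta$ onto $R=\Tt\times(p_0,0)$. Its inverse is $(q,p)\mapsto(q,h(q,p))$, and
\begin{equation}\label{change}
\bu=-\frac{(1,h_q)}{h_p},\quad\partial_x=\partial_q-\frac{h_q}{h_p}\partial_p,\quad\partial_y=\frac1{h_p}\partial_p,\quad dx\,dy=h_p\,dq\,dp.
\end{equation}
The problem becomes
\[\Big(\frac{h_q}{h_p}\Big)_q+\Big(\Gamma(p)-\frac{1+h_q^2}{2h_p^2}\Big)_p=0\quad\text{in }R,\]
with $h=0$ on $p=p_0$ and $(1+h_q^2)/(2h_p^2)+gh=\Gamma(0)$ on $p=0$.

\section{Weak formulations of the problem}

Bounded functions need not have traces, so we include the boundary conditions in the integral identities. A \emph{test function} is a Lipschitz function on $\overline{D_\eta}$, or on $\overline R$, which vanishes on the lower boundary. The function $\eta$ is always positive and Lipschitz.

\subsection{Weak velocity formulation}
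We require that $u,v,P\in L^\infty(D_\eta)$, that $\operatorname{ess\,sup}u<c$, and that
\begin{subequations}\label{wv}
\begin{align}
&\int_{D_\eta}\bu\cdot\nabla\vfi=0,\label{wv1}\\
&\int_{D_\eta}(u-c)\,\bu\cdot\nabla\vfi+P\vfi_x=0,\label{wv2}\\
&\int_{D_\eta}v\,\bu\cdot\nabla\vfi+P\vfi_y-g\vfi=0.\label{wv3}
\end{align}
\end{subequations}
Here $\vfi$ is any Lipschitz function in \eqref{wv1}, and any test function in \eqref{wv2}--\eqref{wv3}.

\subsection{Weak stream function formulation}
We require that $\Gamma$ be bounded, that $\psi$ be Lipschitz and satisfy \eqref{psibc} and $\operatorname{ess\,sup}\psi_y<0$, and that for all test functions
\begin{equation}\label{ws}
\int_{D_\eta}-\psi_x\psi_y\vfi_x+\Big(\frac{\psi_x^2-\psi_y^2}2+\Gamma(-\psi)\Big)\vfi_y-g(y\vfi)_y=0.
\end{equation}

\subsection{Weak height formulation}
We require that $\Gamma$ be bounded, that $h$ be Lipschitz with $h=0$ on $p=p_0$ and $\operatorname{ess\,inf}h_p>0$, and that for all test functions
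\begin{equation}\label{wh}
\int_R\frac{h_q}{h_p}\vfi_q+\Big(\Gamma(p)-\frac{1+h_q^2}{2h_p^2}\Big)\vfi_p-g(h\vfi)_p=0.
\end{equation}

If $u,v,P,\nabla\psi,\nabla h,\Gamma$ are of class $C^{0,\alpha}$ up to the boundary, then $\eta\in C^{1,\alpha}$, and by the divergence theorem these are the three weak formulations of \cite{VZ}.

\subsection{The Euler equations in the strip}
Consider a solution of the weak velocity formulation. By \eqref{wv1}, the extension of $\bu$ by zero is divergence free. Hence there is a Lipschitz function $\psi$ satisfying \eqref{psi}--\eqref{psibc}. The map $(x,y)\mapsto(q,p)$ is bi-Lipschitz, so it preserves the class of test functions, and \eqref{change} holds almost everywhere. With the notation $w=h_q$, $\tau=h_p$, the identities \eqref{wv2}--\eqref{wv3} are equivalent to
\begin{subequations}
\begin{align}
&\int_R\Big(\frac1\tau+P\tau\Big)\vfi_q-Pw\vfi_p=0,\label{m1}\\
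&\int_R\frac w\tau\vfi_q+P\vfi_p-g\tau\vfi=0.\label{m2}
\end{align}
\end{subequations}
Put
\[\Pi=P+gh,\quad M=\frac1\tau+\Pi\tau,\quad V=\frac w\tau,\qquad W=(\tau,M,V),\quad Z=(\Pi,w).\]
Since $\tau_q=w_p$ and $(h\tau)_q=(hw)_p$, we have in the sense of distributions in $R$
\begin{equation}\label{sys}
W_q=G(Z)_p,\qquad G(Z)=(w,\Pi w,-\Pi).
\end{equation}
Moreover,
\[Z=\ZZ(W):=\Big(\frac M\tau-\frac1{\tau^2},\,V\tau\Big),\qquad F=\Pi+\frac{1+w^2}{2\tau^2}.\]
The function $W$ and all its averages take values in a fixed compact convex subset of $\{\tau>0\}$, on which $\ZZ$ is smooth.

\section{The equivalence of the weak formulations}

Let $0<\alpha<1$ and $1\le r,s\le\infty$. A function $f\in L^r$ on a bounded Lipschitz domain belongs to $B^\alpha_{r,s}$ if $t^{-\alpha}\omega_r(f,t)\in L^s((0,1),dt/t)$, where $\omega_r$ is the $L^r$ modulus of continuity. Thus $B^\alpha_{r,r}=W^{\alpha,r}$ for $r<\infty$, and $B^\alpha_{\infty,\infty}=C^{0,\alpha}$. We write
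\[\XX^\alpha_{r,s}=L^\infty\cap B^\alpha_{r,s}.\]
A Lipschitz function of finitely many elements of $\XX^\alpha_{r,s}$ is again in $\XX^\alpha_{r,s}$. The class is also preserved by bi-Lipschitz changes of variables, since $B^\alpha_{r,s}$ is the real interpolation space $(L^r,W^{1,r})_{\alpha,s}$ \cite{JS}.

We call the formulations \emph{equivalent} in a given class if \eqref{psi}--\eqref{change} put their solutions in that class in one-to-one correspondence. In these terms, \cite[Theorem 1]{VZ} asserts equivalence in $\XX^\alpha_{\infty,\infty}$ for $\alpha>1/3$. Our result is the following.

\begin{theorem}\label{tmain}
Let $0<\alpha<1$ and $1\le r,s\le\infty$. Consider
\begin{itemize}
\item[(i)] the weak velocity formulation, with $u,v,P\in\XX^\alpha_{r,s}(D_\eta)$;
\item[(ii)] the weak stream function formulation, with $\nabla\psi\in\XX^\alpha_{r,s}(D_\eta)$, $\Gamma\in\XX^\alpha_{r,s}(p_0,0)$;
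\item[(iii)] the weak height formulation, with $\nabla h\in\XX^\alpha_{r,s}(R)$, $\Gamma\in\XX^\alpha_{r,s}(p_0,0)$.
\end{itemize}
Then {\rm(ii)} and {\rm(iii)} are always equivalent, and their solutions give solutions of {\rm(i)}. All three are equivalent if and only if
\begin{equation}\label{range}
\alpha r\ge1\qquad\text{and}\qquad\alpha>7-4\sqrt3.
\end{equation}
\end{theorem}

We begin with two lemmas which use only boundedness. Both rely on the function $\mathcal L(w,\tau)=(1+w^2)/(2\tau)$. It is uniformly convex on compact convex subsets of $\{\tau>0\}$, because $\mathcal L_{ww}=\tau^{-1}$ and $\det D^2\mathcal L=\tau^{-4}$. We write $\delta_tf(q,p)=f(q+t,p)-f(q,p)$.

\begin{lemma}\label{lheight}
Let $(h,\Gamma)$ solve the weak height formulation, and let $\eta=h(\cdot,0)$. Then \eqref{change} and \eqref{bern} define a solution of the weak velocity formulation. If $\eta$ is constant, then $v=0$.
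\end{lemma}

\begin{proof}
Equation \eqref{wh} reads
\[\int_R\nabla\mathcal L(\nabla h)\cdot\nabla\vfi+\Gamma\vfi_p=g\int_\Tt\eta\,\vfi(\cdot,0).\]
Subtract it from its translate in $q$ and take $\vfi=\delta_th$. Uniform convexity gives
\[\int_R|\nabla\delta_th|^2\le C\int_\Tt|\delta_t\eta|^2\le Ct^2.\]
If $\eta$ is constant, it follows that $\delta_th=0$, so that $v=0$. In general, $w_q$ and $\tau_q=w_p$ belong to $L^2(R)$.

For $P=\Gamma-(1+w^2)/(2\tau^2)-gh$ we therefore have $P_q\in L^2$, and \eqref{wh} is the same as \eqref{m2}. The latter shows that $P_p=-(w/\tau)_q-g\tau\in L^2$, and then that the trace of $P\in H^1(R)$ on $p=0$ vanishes. By the chain rule,
\begin{align*}
\Big(\frac1\tau+P\tau\Big)_q-(Pw)_p&=\Big(\frac1\tau\Big)_q+\tau P_q+w\Big(\frac w\tau\Big)_q+g\tau w\\
&=\tau\Big(P+\frac{1+w^2}{2\tau^2}+gh\Big)_q=0.
\end{align*}
Since $Pw$ has zero trace on $p=0$, this gives \eqref{m1}. Finally, \eqref{wv1} transforms into the trivial identity $\int_R\vfi_q=0$.
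\end{proof}

\begin{lemma}\label{lmeasure}
Consider a solution of the weak velocity formulation. If $F_q$ is a Radon measure in $R$, then $F_q=0$.
\end{lemma}

\begin{proof}
We have $V=\mathcal L_w$, $\Pi=\mathcal L_\tau+F$ and $\mathcal L+F\tau=M+Vw$. By convexity,
\[V\delta_tw+\Pi\delta_t\tau\le\delta_t\mathcal L+F\delta_t\tau=\delta_t(M+Vw)-(\tau+\delta_t\tau)\,\delta_tF.\]
Let $0\le\vfi\in C_0^\infty(R)$. Testing $V_q+\Pi_p=0$ with $\vfi\,\delta_th$, we find that, as $t\to0$,
\[\int\vfi\,(V\delta_tw+\Pi\delta_t\tau)=-t\int(V\vfi_q+\Pi\vfi_p)w+o(|t|).\]
Since $M_q=(\Pi w)_p$, it follows that
\begin{equation}\label{onesided}
\int\vfi\,(\tau+\delta_t\tau)\,\delta_tF\le t\int(-M\vfi_q+\Pi w\vfi_p)+o(|t|)=o(|t|).
\end{equation}
Let $\mu^+-\mu^-$ be the Jordan decomposition of $F_q$. The quotients $\delta_tF/t$ converge weakly to $F_q$, and their absolute values are dominated by averages of small translates of $|F_q|$. Hence $(\delta_tF/t)^\pm$ converge weakly to $\mu^\pm$. Let $0<\tau_1\le\tau\le\tau_2$. Dividing \eqref{onesided} by $|t|$ and letting $t\to0$ from either side, we obtain
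\[\tau_1\mu^+\le\tau_2\mu^-,\qquad\tau_1\mu^-\le\tau_2\mu^+.\]
As $\mu^+$ and $\mu^-$ are mutually singular, both vanish.
\end{proof}

To verify the hypothesis of Lemma~\ref{lmeasure} we regularize, using a kernel which relates consecutive scales exactly. Let $\nu_\eps$ be the uniform probability density on $[-\eps,\eps]^2$, and let $\varrho_\eps=\nu_{\eps/2}*\nu_{\eps/4}*\cdots$. This is a smooth probability density supported in $[-\eps,\eps]^2$ \cite[Theorem 1.3.5]{H}, and $\varrho_\eps=\eps^{-2}\varrho_1(\cdot/\eps)$. For $f^\eps=\varrho_\eps*f$ we have
\begin{equation}\label{kernel}
f^{2\eps}=\nu_\eps*f^\eps,\qquad\eps\,\partial_qf^\eps=\tilde\varrho_\eps*\delta_\eps f,
\end{equation}
where $\tilde\varrho_\eps=\eps^{-2}\tilde\varrho_1(\cdot/\eps)$ and $\tilde\varrho_1\in C_0^\infty$. The second identity is obtained by differentiating the factor $\nu_{\eps/2}$.

In the rest of this section $\eps\le t\le1$ are powers of $2$, and $\|\cdot\|_m$ is the norm of $L^m(\Tt\times I)$, where $I$ is a compact subinterval of $(p_0,0)$. Each estimate is asserted for every $I$ and for all $\eps$ small enough in terms of $I$, so that $I$ may be enlarged without comment. The constants implicit in $\lesssim$ do not depend on $\eps$ or $t$. We denote by $\BB^\theta$ the class of bounded $f$ such that $\|f(\cdot+\xi)-f\|_{1/\theta}\lesssim|\xi|^\theta$ for small $\xi\in\Rr^2$. For a family of functions depending on $\eps$ and $t$, we write
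\[f=\OO(\theta,\sigma)\quad\text{if}\quad\|f\|_{1/\theta}\lesssim\eps^\theta(t/\eps)^\sigma,\qquad\OO(\theta)=\OO(\theta,0).\]
By H\"older's inequality the indices add under multiplication. Also, $|f|^k=\OO(k\theta,k\sigma)$ for $k>0$. If the family is uniformly bounded, then $f=\OO(k\theta,k\sigma)$ for $0<k\le1$. In particular, truncation shows that a bounded family dominated by $\OO(\theta_1,\sigma)+\OO(\theta_2,\sigma)$ is $\OO(\theta,\sigma)$ for $0<\theta\le\min\{\theta_1,\theta_2\}$. Similarly, $\BB^\theta\subset\BB^{\theta'}$ for $\theta'<\theta$. The next lemma contains the estimates of \cite{CET} in this notation.

\begin{lemma}\label{lreg}
Let $0<\theta\le1/2$, let $f\in\BB^\theta$ be vector-valued, and let $H$ be smooth near the closed convex hull of the range of $f$. Then
\begin{itemize}
\item[(a)] $\sup_{|\xi|\le2\eps}|f^\eps(\cdot+\xi)-f|$ and $\eps\nabla f^\eps$ are $\OO(\theta)$, and $\delta_tf^\eps=\OO(\theta,\theta)$;
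\item[(b)] $H(f)^\eps-H(f^\eps)$ and $\eps\nabla\big((f_if_j)^\eps-f_i^\eps f_j^\eps\big)$ are $\OO(2\theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
The last claim in (a) follows from the definition. At a point $z$, each of the other quantities is bounded by
\[C\eps^{-2}\int_{|\xi|<4\eps}|f(z+\xi)-f(z)|^k\,d\xi,\]
with $k=1$ in (a) and $k=2$ in (b). To see this in (b), expand $H$ about $f(z)$, and note that the second commutator is unchanged when the constant $f(z)$ is subtracted from $f$. Minkowski's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lboot}
Consider a solution of the weak velocity formulation with $W\in\BB^\alpha$ for some $\alpha>\alpha_*$. Then $F_q$ is a Radon measure in $R$.
\end{lemma}

\begin{proof}
We may assume that $\alpha\le1/4$. Since $\alpha_*$ is the smaller root of $(1+\alpha)^2=16\alpha$, we have
\[\kappa:=\min\big\{\alpha,\ 2\alpha-\tfrac18(1+\alpha)^2\big\}>0.\]
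Completing the square shows that
\begin{equation}\label{quad}
(2-\beta)\alpha+2\beta^2\ge\beta+\kappa\qquad\text{for all }\beta\in\Rr.
\end{equation}

Regarding $W$ and $Z$ as independent variables, define
\[a(W,Z)=\frac{M-\Pi\tau+wV}{1+w^2},\qquad b(W,Z)=\Pi+\frac12(1+w^2)a^2.\]
Then
\[\partial_Wb=a\,(-\Pi,1,w),\qquad E:=\partial_Zb=(1-a\tau,\ aV-a^2w).\]
When $Z=\ZZ(W)$ we have $a=1/\tau$, $b=F$ and $E=0$. Let $a_\eps,b_\eps,E_\eps$ be the values of these functions at $(W^\eps,Z^\eps)$, and put
\[N_\eps=Z^\eps-\ZZ(W^\eps),\qquad S_\eps=(\Pi w)^\eps-\Pi^\eps w^\eps.\]
By the vanishing of $E$ just noted and Lemma~\ref{lreg}, there is a smooth matrix function $\mathcal K$ such that
\begin{equation}\label{EN}
E_\eps=\mathcal K(W^\eps,Z^\eps)N_\eps,\qquad N_\eps=\OO(2\alpha).
\end{equation}
Regularizing \eqref{sys}, we obtain
\begin{equation}\label{bq}
\partial_qb_\eps=a_\eps\,\partial_pS_\eps+E_\eps\cdot\partial_qZ^\eps.
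\end{equation}
Consider the statement
\[(H_\beta):\qquad Z\in\BB^\beta,\quad\text{and}\quad\delta_tE_\eps=\OO(\beta,\sigma)\text{ for some }\sigma\in[0,\beta).\]
It becomes weaker as $\beta$ decreases, and $(H_\alpha)$ holds by \eqref{EN}. Assume $(H_\beta)$ for some $\beta\in[\alpha,1/2]$. In Steps 1--3 we deduce $(H_{\beta+\alpha\kappa/10})$.

\smallskip
\emph{Step 1: integration along streamlines.} With $e_1=(1,0)$, let
\[I_t(z)=\int_0^t\big(E_\eps(z+\ell e_1)-E_\eps(z)\big)\cdot\partial_qZ^\eps(z+\ell e_1)\,d\ell.\]
Both $\eps\nabla Z^\eps$ and $\eps\partial_qW^\eps=\eps\partial_pG(Z)^\eps$ are $\OO(\beta)$. Hence so is $\eps\partial_qE_\eps$, and $I_\eps=\OO(2\beta)$. The identity
\[I_{2t}(z)=I_t(z)+I_t(z+te_1)+\delta_tE_\eps(z)\cdot\delta_tZ^\eps(z+te_1)\]
gives
\[\frac{\|I_{2t}\|_{1/(2\beta)}}{2t}\le\frac{\|I_t\|_{1/(2\beta)}}t+C\eps^{2\beta-1}(t/\eps)^{\sigma+\beta-1}.\]
Since $\sigma+\beta<1$, summation yields $I_t=\OO(2\beta,1)$. As $\eps\nabla S_\eps=\OO(2\beta)$, integrating \eqref{bq} shows that
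\begin{equation}\label{young}
\delta_tb_\eps=E_\eps\cdot\delta_tZ^\eps+\OO(2\beta,1).
\end{equation}

Where $|E|\le1/2$, the function $a$ is bounded below by a positive constant. There $W$ is recovered from $b$, $Z$ and $E=(E^1,E^2)$ by the Lipschitz formulae
\[a=\Big(\frac{2(b-\Pi)}{1+w^2}\Big)^{1/2},\quad\tau=\frac{1-E^1}a,\quad V=aw+\frac{E^2}a,\quad M=a(1+w^2)+\Pi\tau-wV.\]
The indicator function of $\{|E_\eps|>1/2\}$ is at most $|2E_\eps|^{\beta/(2\alpha)}=\OO(\beta)$. It therefore follows from \eqref{young} and $(H_\beta)$ that
\begin{equation}\label{dW}
|\delta_tW^\eps|+|\delta_tZ^\eps|\le Y_1+Y_2,\qquad0\le Y_1=\OO(2\beta,1),\quad0\le Y_2=\OO(\beta,\beta).
\end{equation}

\smallskip
\emph{Step 2: improvement of the commutators.} By \eqref{kernel},
\begin{equation}\label{tele}
N_{2\eps}=\nu_\eps*N_\eps+J_\eps,\qquad J_\eps=\nu_\eps*\ZZ(W^\eps)-\ZZ(\nu_\eps*W^\eps).
\end{equation}
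Let $\omega(z)$ be the sum of the oscillations of $W^\eps$ on the squares of side $2\eps$ centred at $z$ and $z+te_1$. Then $\omega=\OO(\alpha)$, and Taylor's formula gives $|\delta_tJ_\eps|\lesssim\omega^2$. Next, for a probability measure $\nu$, the derivative of $U\mapsto\int\ZZ(U)\,d\nu-\ZZ(\int U\,d\nu)$ in a direction $\dot U$ is
\[\int\Big(\ZZ'(U)-\ZZ'\big(\textstyle\int U\,d\nu\big)\Big)\dot U\,d\nu.\]
Applying this along the segment from $W^\eps$ to its translate, we get $|\delta_tJ_\eps|\lesssim\omega\,(\nu_\eps*|\delta_tW^\eps|)$. The two bounds and \eqref{dW} give
\begin{align*}
|\delta_tJ_\eps|&\lesssim\omega^{2-\beta}(\nu_\eps*Y_1)^\beta+\omega\,(\nu_\eps*Y_2)\\
&=\OO\big((2-\beta)\alpha+2\beta^2,\beta\big)+\OO(\alpha+\beta,\beta).
\end{align*}
Put $\beta_1=\beta+\kappa<1$. By \eqref{quad}, $\|\delta_tJ_\eps\|_{1/\beta_1}\lesssim t^\beta\eps^\kappa$. This is summable over the scales below $\eps$, and $N_\eps\to0$ boundedly almost everywhere. Hence \eqref{tele} yields
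\begin{equation}\label{dN}
\delta_tN_\eps=\OO(\beta_1,\beta).
\end{equation}
By \eqref{EN} and \eqref{dW}, $|\delta_tE_\eps|\lesssim|\delta_tN_\eps|+|N_\eps|(Y_1^\beta+Y_2)$. Using \eqref{quad} again, we find
\begin{equation}\label{dE}
\delta_tE_\eps=\OO(\beta_1,\beta).
\end{equation}

\smallskip
\emph{Step 3: improvement of $Z$.} Differentiating $Z^\eps=N_\eps+\ZZ(W^\eps)$ and using \eqref{sys}, we obtain
\begin{equation}\label{ell}
\partial_qZ^\eps-A_\eps\partial_pZ^\eps=\partial_qN_\eps+\partial_M\ZZ(W^\eps)\,\partial_pS_\eps,\qquad A_\eps=\ZZ'(W^\eps)G'(Z^\eps).
\end{equation}
The matrix
\[A=\ZZ'(W)G'(Z)=\begin{pmatrix}V&\tau^{-3}\\-\tau&V\end{pmatrix}\]
has eigenvalues $V\pm i/\tau$. For fixed $z$, linear changes of the dependent and independent variables therefore turn $\mathcal P=\partial_q-A(z)\partial_p$ into the Cauchy--Riemann operator. These changes and their inverses are bounded uniformly in $z$. The interior estimate for that operator gives, for smooth $U$ on the disc $\mathcal D$ of centre $z$ and radius $d$,
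\[|\nabla U(z)|\lesssim\sup_{\mathcal D}\big(|\mathcal PU|+d|\nabla\mathcal PU|\big)+d^{-3}\int_{\mathcal D}|U-Z(z)|.\]
We take $U=U_\eps:=(Z^\eps)^\eps$ and $d=K\eps$, where $1\le K\le\eps^{-1/2}$. By \eqref{ell} and \eqref{kernel}, the uniformly bounded function $f=\eps|\nabla U_\eps|$ satisfies $f\lesssim f_1+f_2$, where
\begin{align*}
f_1(z)&=\frac K{\eps^2}\int_{|\xi|<Cd}\Big(|\delta_\eps N_\eps|+\eps|\nabla S_\eps|+\eps|A_\eps-A(z)||\nabla Z^\eps|\Big)(z+\xi)\,d\xi,\\
f_2(z)&=\frac1{Kd^2}\int_{|\xi|<Cd}|Z(z+\xi)-Z(z)|\,d\xi.
\end{align*}
The integrands are bounded, $\|A_\eps(\cdot+\xi)-A\|_{1/\alpha}\lesssim d^\alpha$, and $\beta_1\le\alpha+\beta\le2\beta$. So \eqref{dN} and Lemma~\ref{lreg} imply, uniformly in $K$,
\[\|f_1\|_{1/\beta_1}\lesssim K^4\eps^{\beta_1},\qquad\|f_2\|_{1/\beta}\lesssim K^{-1/2}\eps^\beta.\]
Given $\lambda\in[\eps,1]$, choose $K=\lambda^{-\kappa/4}$. By Chebyshev's inequality, in $\Tt\times I$,
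\[|\{f>\lambda\}|\lesssim\eps\big(\lambda^{-(1+\kappa)/\beta_1}+\lambda^{-(1-\kappa/8)/\beta}\big).\]
Both $(1+\kappa)/\beta_1$ and $(1-\kappa/8)/\beta$ are smaller than $1/\beta_2$, where $\beta_2=\beta+\alpha\kappa/10$. Integrating in $\lambda$, we get $\int f^{1/\beta_2}\lesssim\eps^{1/\beta_2}+\eps\lesssim\eps$. That is, $\eps\nabla U_\eps=\OO(\beta_2)$.

Since $U_{2\eps}=\nu_\eps*\nu_\eps*U_\eps$, we have $U_{2\eps}-U_\eps=\OO(\beta_2)$, and by summation $Z-U_\eps=\OO(\beta_2)$. The bounds on $Z-U_\eps$ and $\nabla U_\eps$ show that $Z\in\BB^{\beta_2}$. Together with \eqref{dE}, this proves $(H_{\beta_2})$.

\smallskip
\emph{Step 4: conclusion.} After finitely many repetitions we reach $(H_{1/2})$. Then \eqref{young} states that $\|\delta_tb_\eps-E_\eps\cdot\delta_tZ^\eps\|_1\lesssim t$. Letting $\eps\to0$, we obtain $\|\delta_tF\|_1\lesssim t$ for a sequence $t\to0$. Hence $F_q$ is a Radon measure.
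\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
The bi-Lipschitz change of variables \eqref{change} transforms \eqref{ws} into \eqref{wh} and conversely, and it preserves the stated regularity. So (ii) and (iii) are equivalent. By Lemma~\ref{lheight}, their solutions give solutions of (i).

Assume \eqref{range}, and consider a solution of (i). Then $\nabla h$, $W$ and $F$ belong to $\XX^\alpha_{r,s}(R)$, which is contained in $\BB^\alpha$ because $r\ge1/\alpha$. Lemmas~\ref{lboot} and \ref{lmeasure} show that $F_q=0$. Thus $F=\Gamma(p)$, where $\Gamma=\int_\Tt F\,dq\in\XX^\alpha_{r,s}(p_0,0)$. This is \eqref{bern}, and substituting it in \eqref{m2} gives \eqref{wh}.

If \eqref{range} fails, then one of the two solutions in Theorem~\ref{tfail} below solves (i) but does not satisfy \eqref{bern}. Here we use that $B^{\alpha_*}_{\infty,1}\subset\XX^\alpha_{r,s}$ whenever $\alpha\le\alpha_*$.
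\end{proof}

\section{The failure of equivalence}

\begin{theorem}\label{tfail}
There are two solutions of the weak velocity formulation with $\eta\equiv1$, each equal to a uniform stream near the bed and the surface, for which \eqref{bern} holds with no function $\Gamma$, and such that
\begin{itemize}
\item[(a)] for the first, $u,v,P\in\XX^\alpha_{r,s}$ whenever $\alpha r<1$;
\item[(b)] for the second, $u,v,P\in B^{\alpha_*}_{\infty,1}$.
\end{itemize}
\end{theorem}

The auxiliary notation of Section 4 is no longer in force. The letter $C$ now denotes absolute constants.

\subsection{A differential inclusion}
Let $\Omega=\Tt\times(0,1)$. The \emph{state} of a pair $(\psi,\Phi)\in W^{1,\infty}(\Omega)\times W^{2,\infty}(\Omega)$ is the function $\zeta=(\ba,\bm)=(\nabla\psi,D^2\Phi)$. We take components in the orthonormal coordinates
\[x_1=(x-y)/\sqrt2,\qquad x_2=-(x+y)/\sqrt2,\]
with basis vectors $e_1,e_2$. The pair $(\psi_0,\Phi_0)=(-\sqrt2\,y,\,y^2)$ has the constant state $\zeta_0=(\be_0,\be_0\otimes\be_0)$, where $\be_0=e_1+e_2$. All states below lie in a small neighbourhood of $\zeta_0$. There we can write, in a unique way,
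\begin{equation}\label{decomp}
\bm=(1+\rho)\,\ba\otimes\ba+\varpi\,\mathrm{Id}+\sigma\,e_1\otimes e_1.
\end{equation}
The coefficients are analytic functions of $\zeta$, and
\begin{equation}\label{sigma}
\rho=\frac{m_{12}}{a_1a_2}-1,\qquad\sigma=m_{11}-m_{22}+m_{12}\Big(\frac{a_2}{a_1}-\frac{a_1}{a_2}\Big).
\end{equation}
Note that $\sigma$ is strictly convex in $a_1$, and that it changes sign when the indices $1,2$ are interchanged.

It suffices to construct pairs whose state has the regularity in (a) or (b), and such that
\begin{equation}\label{goal}
\rho(\zeta)=\sigma(\zeta)=0\text{ a.e.},\qquad\zeta=\zeta_0\text{ near }\partial\Omega,\qquad\Phi_{xx}\not\equiv0.
\end{equation}
Indeed, put $\bu=(\psi_y,-\psi_x)$ and $P=\varpi+g(1-y)$. Then $\bu\otimes\bu+\varpi\,\mathrm{Id}$ is the cofactor matrix of $D^2\Phi$, and so is divergence free. Near $\partial\Omega$ the flow is uniform with hydrostatic pressure, and $u-c$ is everywhere close to $-\sqrt2$. Thus we have a solution of the weak velocity formulation. If it satisfied Bernoulli's law, it would give a solution of \eqref{wh}, and Lemma~\ref{lheight} would show that $v=0$. By \eqref{wv3} we would have $\varpi_y=0$, hence $\varpi=0$, and so $\Phi_{xx}=\psi_x^2+\varpi=0$, contrary to \eqref{goal}.

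\subsection{A piecewise constant solution}
A \emph{tiling} of a set is a countable family of disjoint open squares, of any orientations, which fill it up to a null set. Suppose that the state is constant in a square $Q$. A \emph{modification} in $Q$ adds to $(\psi,\Phi)$ a pair of class $W^{1,\infty}\times W^{2,\infty}$ vanishing outside $Q$, so that the new state is constant on each square of a tiling of $Q$. It does not change the mean of the state over $Q$. For $0<\eps\le1$, the \emph{weight} of a family of tiles $Q'\subset Q$ is
\[\sum\big(\ell(Q')/\ell(Q)\big)^{1+\eps},\]
where $\ell$ is the side length. For $\eps=1$ this is the relative area. Bounds on weights multiply when modifications are performed successively. The constructions will not depend on $\eps$, and the estimates will hold for all $\eps\in(0,1]$.

A convex polygon of diameter $d$ is tiled by the maximal dyadic squares it contains, in a grid of any prescribed orientation. There are at most $Cd/\ell$ of side $\ell$, so that $\sum\ell^{1+\eps}\le C_\eps d^{1+\eps}$. We always tile polygons in this way. In particular, at the cost of a factor $C_\eps$ in the weights, we may give a square any orientation before modifying it.

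Call a segment $[\zeta_-,\zeta_+]$ \emph{admissible with normal $n$} if $\zeta_+-\zeta_-=(k_1n,\,k_2\,n\otimes n)$, where $|n|=1$ and $|k_1|,|k_2|\le1$.

\begin{lemma}\label{lfil}
Let $\zeta=\theta\zeta_++(1-\theta)\zeta_-$, where $0<\theta<1$ and the segment is admissible with normal $n$. Use orthonormal coordinates $(\xi_1,\xi_2)$ with second axis along $n$. Let $L\ge2$ be even, and let $N\ge2L$ be an integer. There is a pair of class $W^{1,\infty}\times W^{2,\infty}$, vanishing outside $[0,N]\times[0,1]$, whose addition changes the constant state $\zeta$ as follows.
\begin{itemize}
\item[(a)] For $L<\xi_1<N-L$, the new state equals $\zeta_-,\zeta_+,\zeta_-$ in three consecutive layers, of widths $(1-\theta)/2$, $\theta$, $(1-\theta)/2$.
\item[(b)] Each of the remaining $2L$ unit squares consists of twelve triangles, on each of which the new state is constant and within $C/L$ of $[\zeta_-,\zeta_+]$.
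\end{itemize}
\end{lemma}

We call this pair a \emph{filament}, and the squares in (b) its \emph{ends}.

\begin{proof}
Let $f(\xi_2)$ vanish outside $[0,1]$, be of class $C^1$, and satisfy $f''=-\theta$, $1-\theta$, $-\theta$ in the three layers. Such an $f$ exists by symmetry, and $|f'|\le\theta(1-\theta)/2$. Let $\chi(\xi_1)\in[0,1]$ be a $C^1$ piecewise quadratic function with integer knots, equal to $0$ outside $[0,N]$ and to $1$ on $[L,N-L]$, with $|\chi'|+|\chi''|\le C/L$. The pair $(k_1\chi f',k_2\chi f)$ has the state
\begin{equation}\label{filstate}
\chi f''\,(\zeta_+-\zeta_-)+O(1/L).
\end{equation}
It has all the required properties, except that its state is not piecewise constant in the ends.

The layers cut each unit square of the ends into three rectangular cells. Cut each cell along a diagonal, and replace $\chi f'$ by its piecewise affine interpolant. Each triangle has sides parallel to both axes, so the gradient changes by $O(1/L)$.

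For $\chi f$ we use the element of Sibson and Thomson \cite{ST}. Map a cell of height $d$ onto $[-1,1]^2$, with coordinates $(X,Y)$, by rescaling the axes. The monomials of degree greater than two in $\chi f$ are $X^2Y$, $XY^2$ and $X^2Y^2$. Their coefficients are $O(d^2/L)$, because $|f'|\le d$. Replace them by $S(X,Y)$, $S(Y,X)$ and $X^2+Y^2-1$ respectively, where
\[S(X,Y)=\begin{cases}2|X|Y-Y,&|X|\ge|Y|,\\(X^2+Y^2)\operatorname{sgn}Y-Y,&|Y|\ge|X|.\end{cases}\]
The function $S$ is of class $C^1$, and is quadratic on the four triangles cut out by the diagonals. On each side of the cell, the replacement keeps the values of the function, and replaces its normal derivative by the affine interpolant between the two corners. The new function is therefore globally $C^1$. Its Hessian has changed by $O(1/L)$, so \eqref{filstate} still holds.
\end{proof}

The next lemma removes $\sigma$, at the price of moving the state by about $|\sigma|^{1/2}$.

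\begin{lemma}\label{lsig}
Let $\zeta$ be close to $\zeta_0$, let $j$ be a large integer, and suppose that $|\sigma(\zeta)|\le4^{-j}$. The constant state $\zeta$ in a square has a modification all of whose states $\zeta'$ satisfy $\sigma(\zeta')=0$ and $|\zeta'-\zeta|\le C2^{-j}$, and whose tiling has weight at most $C_\eps2^{j^2}$.
\end{lemma}

\begin{proof}
Put $\mathcal E(\zeta')=|\sigma(\zeta')|+c_0|\zeta'-\zeta|^2$, where $c_0\in(0,1)$ is a small absolute constant. We claim that if $\mathcal E(\zeta')$ is small and $\sigma(\zeta')\ne0$, then $\zeta'$ is interior to an admissible segment on which $\mathcal E\le\mathcal E(\zeta')$, and at whose endpoints $\sigma=0$.

By symmetry, assume that $\sigma(\zeta')<0$. Consider the function $-\sigma+c_0|\cdot-\zeta|^2$ on the line $t\mapsto\zeta'+t(e_1,k\,e_1\otimes e_1)$. Its derivative at $t=0$ is affine in $k$, with slope close to $-1$. It therefore vanishes for some $k$ bounded independently of $c_0$. By \eqref{sigma}, the second derivative is
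\[-2m_{12}a_2/a_1^3+2c_0(1+k^2),\]
which is at most $-1$ near $\zeta_0$ if $c_0$ is small. So, in either direction along the line, $\mathcal E\le\mathcal E(\zeta')-t^2/2$ as long as $\sigma\le0$. Since $\mathcal E\ge0$, a zero of $\sigma$ is met on each side, with $t^2\le2\mathcal E(\zeta')$. This proves the claim.

We now proceed in rounds $i=j,j+1,\ldots$, calling a tile finished if $\sigma=0$ on it. In round $i$, take for each unfinished tile the segment given by the claim. Orient the tile accordingly, rescale it to $[0,N]^2$ with $N=2^{i^2}$, and fill it with $N$ filaments with $L=4^i$. The supremum of $\mathcal E$ increases by at most $C4^{-i}$. Hence $\mathcal E\le C4^{-j}$ throughout, and the claim remains applicable.

The $3N$ rectangles outside the ends are finished, and their tiles have weight at most $C_\eps N$. The tiles in the ends have weight at most $C_\eps LN^{-\eps}$. Relative to the original square, the tiles finished in round $i$ therefore have weight at most
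\[C_\eps2^{i^2}\prod_{k=j}^{i-1}\big(C_\eps2^{2k-\eps k^2}\big).\]
The ratio of consecutive terms is $C_\eps2^{4i+1-\eps i^2}$, so the sum over $i\ge j$ is at most $C_\eps2^{j^2}$, with a new constant. The product with $\eps=1$ bounds the unfinished area, which thus tends to zero. The states are bounded and converge almost everywhere, and the limit is the required modification.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tfail}{\rm(a)}]
Near $\zeta_0$, the hypersurface $\{\sigma=0\}$ has smooth coordinates $(\be,\varpi,H,t)$, with $|\be|=\sqrt2$, given by
\[\zeta=\big((1+t)\be,\ \varpi\,\mathrm{Id}+(1+2t+H)\,\be\otimes\be\big).\]
We call $H-t^2=(1+t)^2\rho$ the \emph{depth} of $\zeta$. Two kinds of admissible segments lie in this hypersurface.

If the depth is positive, letting $t$ range over $[-\sqrt H,\sqrt H]$ gives a segment through $\zeta$, with normal along $\be$, at whose endpoints $\rho=0$. We call it the \emph{chord} of $\zeta$.

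Next, $\be^\perp\otimes\be^\perp=2\,\mathrm{Id}-\be\otimes\be$. So subtracting $\kappa(0,\be^\perp\otimes\be^\perp)$ from $\zeta$ leaves $\be$ and $t$ unchanged, lowers $\varpi$ by $2\kappa$, and raises $H$ and the depth by $\kappa$. We use this to keep the depth positive in the ends of the filaments associated with the chord.

\smallskip
\emph{Round $j$.} Let $j$ be large, and consider a square with constant state $\zeta\in\{\sigma=0\}$ of depth at least $4^{-j}$. Put
\[\kappa=\tfrac124^{-j},\qquad L=2^{7j},\qquad N=2^{j^3}.\]
Orient and rescale the square to be $[0,N]^2$, with second axis along $\be$. We add two families of filaments.

In each of $[0,4L]\times[0,N]$ and $[N-4L,N]\times[0,N]$, place one filament, rotated and dilated by the factor $4L$, for the segment with endpoints $\zeta_\pm=\zeta\pm\kappa(0,\be^\perp\otimes\be^\perp)$. Its ends have length $4L^2$, and its two outer layers have width $L$ and state $\zeta_-$.

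In each rectangle $[3L,N-3L]\times[k,k+1]$, where $k$ is an integer with $4L^2\le k<N-4L^2$, add a filament for $\zeta$ and its chord. The ends of these filaments lie in the layers with state $\zeta_-$.

In the central rectangle $[4L,N-4L]\times[4L^2,N-4L^2]$ we now have $\rho=\sigma=0$. It consists of at most $3N$ rectangles of constant state. Their tiles have weight at most $C_\eps N$ and will not be changed again.

The rest of the square consists of at most $CL^2N$ unit squares, each cut into at most $C$ convex polygons of constant state. Each of these states is within $C/L$ of $[\zeta_-,\zeta_+]$, or of the chord translated by $\zeta_--\zeta$. All points of these two segments have $\sigma=0$ and depth at least $\kappa$, and their coordinates $(\be,\varpi,H)$ are within $C\kappa$ of those of $\zeta$. In particular $|\sigma|\le C/L\le4^{-3j}$ on the polygons. Tile them, and apply Lemma~\ref{lsig}, with $3j$ in place of $j$, in every tile. This moves the states by at most $C8^{-j}$. We obtain tiles of total weight at most
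\[C_\eps L^2N^{-\eps}2^{9j^2}=C_\eps2^{14j+9j^2-\eps j^3}.\]
On them $\sigma=0$, the depth is at least $4^{-j-1}$, and $(\be,\varpi,H)$ has moved by at most $C4^{-j}$. These tiles are passed to round $j+1$.

\smallskip
\emph{The limit.} Fix a large $j_0$. Start with $\psi=\psi_0$ and $\Phi=\Phi(y)$, where $\Phi''=2(1+4^{-j_0})$ for $1/3<y<2/3$ and $\Phi''=2$ elsewhere. The middle layer consists of three squares with $(\be,\varpi,H,t)=(\be_0,0,4^{-j_0},0)$. Apply rounds $j_0,j_0+1,\ldots$ to them. The total displacement of $(\be,\varpi,H)$ is at most $C4^{-j_0}$, and $t^2\le H$. So all states stay within $C2^{-j_0}$ of $\zeta_0$, and every round can be carried out.

As in Lemma~\ref{lsig}, the remaining area tends to zero, and the limit pair has $\rho=\sigma=0$ almost everywhere. The first filaments of round $j_0$ create tiles on which $\Phi_{xx}$ is a nonzero constant, and later modifications preserve its mean on them. Thus \eqref{goal} holds.

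The limit state is bounded, and is constant on each square of a tiling of the middle layer for which
\[\sum\ell(Q)^{1+\eps}\le\sum_{j\ge j_0}C_\eps2^{j^3}\prod_{k=j_0}^{j-1}\big(C_\eps2^{14k+9k^2-\eps k^3}\big)<\infty\]
for every $\eps\in(0,1]$. Since $\|1_Q(\cdot+\xi)-1_Q\|_{L^1}\le C\ell(Q)^{1+\eps}|\xi|^{1-\eps}$, we have $\omega_1(\zeta,t)\le C_\eps t^{1-\eps}$. By boundedness, $\omega_r(\zeta,t)\le C_\eps t^{(1-\eps)/r}$. Hence $\zeta\in\XX^\alpha_{r,s}$ whenever $\alpha r<1$.
\end{proof}

\subsection{A H\"older continuous solution}
We again remove $\sigma$ and $\rho$ in turn, now by smooth oscillations. To reach the endpoint $\alpha_*$, the removal of $\sigma$ must raise the frequency very little. We control this with Gevrey norms. For smooth $f$ on $\overline\Omega$, put
\[\|f\|_\lambda=\sup_{z\in\overline\Omega}\sum_{k\in\mathbb N_0^2}\frac{|\partial^kf(z)|}{\lambda^{|k|}(k!)^2},\]
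with derivatives taken in $(x_1,x_2)$. For vectors we add the norms of the components. These norms decrease as $\lambda$ grows. By Leibniz's rule the sum at each point is submultiplicative, so $\|\cdot\|_\lambda$ defines a Banach algebra. Consequently, a function analytic near a given point acts analytically on a small ball about the corresponding constant, with radius, bounds and Lipschitz constant independent of $\lambda$. We also have
\begin{align}
\|\nabla f\|_{(1+1/N)\lambda}&\le CN^2\lambda\|f\|_\lambda&&\text{for }N\ge1,\label{der}\\
\|\exp f\|_\lambda&\le3\sup|\exp f|&&\text{if }\|\nabla f\|_\lambda\le\lambda.\label{exp}
\end{align}
The first follows from $(m+1)^2(1+1/N)^{-m}\le CN^2$ for $m\ge0$. For the second, in which $f$ may be complex, note that the sum at $z$ for the function $f-f(z)$ is at most $1$.

\begin{lemma}\label{lwave}
There is $c_1>0$ with the following property. Let $\lambda$ be large, and let $\mu$ be the least integer multiple of $2\sqrt2\pi$ exceeding $\lambda\log^3\lambda$. Suppose that the state $\zeta$ of $(\psi,\Phi)$ and the real functions $T$ and $\omega>0$ satisfy
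\[\|\zeta-\zeta_0\|_\lambda\le c_1,\quad\|T-1\|_\lambda\le c_1,\quad\|\omega\|_\lambda\le c_1,\quad\|\nabla\log\omega\|_\lambda\le\lambda.\]
Then, for either choice of sign, there are $\hat\psi,\hat\Phi$ with $\|\hat\psi\|_\mu+\|\hat\Phi\|_\mu\le C$, such that the state $\zeta'$ of $(\psi+\mu^{-1}\omega\hat\psi,\ \Phi+\mu^{-2}\omega\hat\Phi)$ satisfies
\[\|\zeta'-\zeta\|_\mu\le C\|\omega\|_\lambda,\qquad\|\sigma(\zeta')-(\sigma(\zeta)\pm\omega^2T)\|_\mu\le\lambda^{-2}.\]
\end{lemma}

\begin{proof}
By symmetry it is enough to treat the plus sign. For $f(z,\theta)=\sum_mf_m(z)\exp(im\theta)$, put $\|f\|_\lambda=\sum_m3^{|m|}\|f_m\|_\lambda$. This is again a Banach algebra norm. By \eqref{exp}, the substitution $\theta=\mu x_1$ does not increase $\|\cdot\|_\mu$, and by the choice of $\mu$ it produces functions periodic in $x$. Let $\langle f\rangle$ be the mean in $\theta$, and let $J$ be the inverse of $\partial_\theta$ on functions of mean zero. Both operators are bounded.

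We seek $\hat\psi=A(z)\sin\theta$ and $\hat\Phi=J^2B(z,\theta)$, with $\langle B\rangle=0$, evaluated at $\theta=\mu x_1$. Let $d=(d_1,d_2)$, where $d_i=\mu^{-1}(\partial_i+\partial_i\log\omega)$ acts in $z$ only. Then $\zeta'=\zeta+\omega\xi$, where $\xi=(\mathbf v,\mathbf n)$ is given by
\begin{gather*}
\mathbf v=A\cos\theta\,e_1+\sin\theta\,dA,\qquad n_{11}=B+2d_1JB+d_1^2J^2B,\\
n_{12}=d_2JB+d_1d_2J^2B,\qquad n_{22}=d_2^2J^2B.
\end{gather*}
Note that $\langle\xi\rangle=0$. By Taylor's formula,
\[\sigma(\zeta+\omega\xi)=\sigma(\zeta)+\omega\,\sigma'(\zeta)\xi+\omega^2\mathcal R,\qquad\mathcal R=\int_0^1(1-t)\,\sigma''(\zeta+t\omega\xi)[\xi,\xi]\,dt.\]
For $Y=(A,B)$, define
\[\mathcal F(Y)=(\mathcal F^1,\mathcal F^2)=\big(\sigma'(\zeta)\xi+\omega(\mathcal R-\langle\mathcal R\rangle),\ \langle\mathcal R\rangle-T\big).\]
The first component has mean zero, the second is independent of $\theta$, and
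\begin{equation}\label{resid}
\sigma(\zeta+\omega\xi)-\sigma(\zeta)-\omega^2T=\omega\mathcal F^1+\omega^2\mathcal F^2.
\end{equation}

In each of our Banach algebras, $\mathcal F(Y)$ is an analytic function of the arguments $(Y,dY,d^2Y,\zeta,\omega,T)$, with uniform bounds. When the last five arguments equal $(0,0,\zeta_0,0,1)$, formula \eqref{sigma} shows that this function reduces to
\[\mathcal F_0(A,B)=\big(B-2A\cos\theta,\ \tfrac12A^2-1\big).\]
The map $\mathcal F_0$ vanishes at $Y_0=(\sqrt2,\,2\sqrt2\cos\theta)$, and its derivative there has a bounded inverse. Put
\[\mathcal T(Y)=Y-\mathcal F_0'(Y_0)^{-1}\mathcal F(Y),\qquad N=\lceil4\log\lambda\rceil,\qquad\lambda^{(i)}=(1+i/N)\lambda.\]
For $0\le i<N$, \eqref{der} shows that $d$ and $d^2$ map the space with index $\lambda^{(i)}$ into that with index $\lambda^{(i+1)}$, with norms at most $CN^2\lambda/\mu\le C/\log\lambda$. Choose a small radius, then $c_1$ small, and then $\lambda$ large. The map $\mathcal T$ then sends the ball of that radius about $Y_0$ in the first space into the corresponding ball in the second, with Lipschitz constant at most $1/2$.

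The iterates $Y_{i+1}=\mathcal T(Y_i)$ are real, and satisfy $\|Y_{i+1}-Y_i\|_{\lambda^{(i+1)}}\le2^{-i}$ for $i<N$. For $Y=Y_{N-1}$ we obtain
\[\|Y\|_{2\lambda}+\|\xi\|_{2\lambda}\le C,\qquad\|\mathcal F(Y)\|_{2\lambda}\le C2^{-N}\le\lambda^{-2}.\]
The lemma follows from \eqref{resid} on substituting $\theta=\mu x_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tfail}{\rm(b)}]
Let $b=1+\sqrt3/2$. The number $\alpha_*$ enters through the identity
\begin{equation}\label{double}
4\alpha_*t^2-(1+\alpha_*)t+1=4\alpha_*(t-b)^2.
\end{equation}
For $n\ge n_0$, where $n_0$ is large, put
\[\lambda_n=\exp(b^n-b^{n/2}),\qquad\eps_n=2^{-n}\lambda_n^{-\alpha_*},\qquad\Omega_n=\{|y-\tfrac12|\le\tfrac14-2^{-n}\}.\]
Using \eqref{double} with $t=b$ and $t=\sqrt b$, we find
\[\log\frac{\eps_{n+1}\lambda_n\log^7\lambda_n}{\lambda_{n+1}\,\eps_{n+2}^4}=-4\alpha_*(b-\sqrt b)^2\,b^{n/2}+O(n).\]
Also $\eps_{n+2}^4=\lambda_n^{-1+o(1)}$, since $4\alpha_*b^2=1$. Therefore
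\begin{equation}\label{param}
\eps_{n+1}\frac{\lambda_n\log^7\lambda_n}{\lambda_{n+1}}+\lambda_n^{-2}=o(\eps_{n+2}^4)\qquad\text{as }n\to\infty.
\end{equation}

We construct smooth pairs $(\psi_n,\Phi_n)$, whose states $\zeta_n$ equal $\zeta_0$ outside $\Omega_n$, such that
\begin{gather}
\|\rho(\zeta_n)\|_{\lambda_n}+\|\sigma(\zeta_n)\|_{\lambda_n}\le\eps_{n+1}^4,\label{ind1}\\
\|\zeta_{n+1}-\zeta_n\|_{\lambda_{n+1}}\le C\eps_{n+1},\qquad\sup|\Phi_{n+1}-\Phi_n|\le\lambda_n^{-2}.\label{ind2}
\end{gather}
All cutoffs below are functions of $y$ with values in $[0,1]$. They are built by rescaling a fixed smooth step function whose $k$th derivative is bounded by $C^k(k!)^2$.

Start with $\psi_{n_0}=\psi_0$ and $\Phi_{n_0}=\Phi_0+\lambda_{n_0}^{-1}\chi(y)\cos2\pi x$, where $\chi$ is a fixed cutoff supported in $|y-\frac12|\le\frac18$, with $\chi(\frac12)=1$. Then $\|\zeta_{n_0}-\zeta_0\|_{\lambda_{n_0}}\le C\lambda_{n_0}^{-1}$. This implies \eqref{ind1}, because $\eps_{n+1}^4=\lambda_n^{-1/b+o(1)}$. By \eqref{ind2}, the norms $\|\zeta_n-\zeta_0\|_{\lambda_n}$ stay as small as we wish during the induction, provided that $n_0$ is large.

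Suppose that $(\psi_n,\Phi_n)$ is given, and write $\lambda=\lambda_n$ and $\nu=\lambda\log^7\lambda$. Choose cutoffs $\chi_1,\chi_2,\chi_3$ supported in $\Omega_{n+1}$, with $\chi_1=1$ on $\Omega_n$ and $\chi_{i+1}=1$ on the support of $\chi_i$. Their transitions can be given width comparable to $2^{-n}$, so that $\|\chi_i\|_\lambda\le2$ and $\|\nabla\chi_i\|_\lambda\le C2^n$.

\smallskip
\emph{Step 1: reduction of $\sigma$.} Put
\[\delta=c_1^{-1/2}\eps_{n+1}^2,\qquad\omega=\delta\lambda^{-2(1-\chi_1)}.\]
Then $\|\nabla\log\omega\|_\lambda\le\lambda$, and $\|\omega\|_\lambda\le3\delta$ by \eqref{exp}. Apply Lemma~\ref{lwave} with the plus sign and $T=1-\delta^{-2}\sigma(\zeta_n)$. Since $\omega=\delta$ on the support of $\sigma(\zeta_n)$, the new value of $\sigma$ is $\omega^2$, up to an error of norm at most $\lambda^{-2}$. Apply the lemma again, with $\mu$ in place of $\lambda$, the same $\omega$, the minus sign and $T=1$. The norm of $\sigma$ is now at most $2\lambda^{-2}$, and both frequencies used are smaller than $\nu/4$.

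Multiply the two perturbations by $\chi_2$. Since $(1-\chi_2)\omega=(1-\chi_2)\delta\lambda^{-2}$, it follows from \eqref{der} that this changes the state by at most $C\delta\lambda^{-2}$ in $\|\cdot\|_\nu$. We obtain a pair $(\psi,\Phi)$, whose state $\zeta$ equals $\zeta_0$ outside the support of $\chi_2$, and
\begin{equation}\label{mid}
\|\zeta-\zeta_n\|_\nu+\|\rho(\zeta)\|_\nu\le C\eps_{n+1}^2,\qquad\|\sigma(\zeta)\|_\nu\le C\lambda^{-2}.
\end{equation}

\smallskip
\emph{Step 2: reduction of $\rho$.} Write $\rho=\rho(\zeta)$, and choose $\kappa=C\eps_{n+1}$ so that $\|\rho\|_\nu\le\kappa^2/2$. Put
\[S=(1-\kappa^2\chi_3^2)^{1/2},\qquad A=\sqrt2\,\chi_3\,(\kappa^2+\rho)^{1/2}.\]
Then $\|S-1\|_\nu+\|A\|_\nu\le C\kappa$ and $S^2+A^2/2=1+\rho$. With $S_0=(1-\kappa^2)^{1/2}$, the function
\[\tilde\psi=S_0\psi-\sqrt2\int_0^y(S-S_0)\,dy\]
satisfies $\nabla\tilde\psi=S\nabla\psi$, because $\nabla\psi=\nabla\psi_0$ wherever $S\ne S_0$. Let $\Lambda=\lambda_{n+1}/3$, which exceeds $\nu$, and define
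\begin{align*}
\psi_{n+1}&=\tilde\psi+\Lambda^{-1}A\sin\Lambda\psi,\\
\Phi_{n+1}&=\Phi-\Lambda^{-2}\big(2SA\cos\Lambda\psi+\tfrac18A^2\cos2\Lambda\psi\big).
\end{align*}
The new state equals $\zeta_0$ outside $\Omega_{n+1}$. By \eqref{exp}, the trigonometric factors have norm at most $C$ in $\|\cdot\|_{\lambda_{n+1}}$. By \eqref{der}, up to errors of at most $C\kappa\nu/\Lambda$ in this norm,
\begin{align*}
\nabla\psi_{n+1}&\simeq\ba':=(S+A\cos\Lambda\psi)\nabla\psi,\\
D^2\Phi_{n+1}&\simeq D^2\Phi+\big(2SA\cos\Lambda\psi+\tfrac12A^2\cos2\Lambda\psi\big)\nabla\psi\otimes\nabla\psi\\
&=\ba'\otimes\ba'+\varpi(\zeta)\,\mathrm{Id}+\sigma(\zeta)\,e_1\otimes e_1.
\end{align*}
The last equality uses \eqref{decomp} and $1+\rho=S^2+A^2/2$. These formulae and Step 1 give \eqref{ind2}. The functions $\rho$ and $\sigma$ vanish at $(\ba',\ba'\otimes\ba'+\varpi(\zeta)\mathrm{Id})$, and they are Lipschitz near $\zeta_0$ in our algebra. Hence, by \eqref{mid} and \eqref{param},
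\[\|\rho(\zeta_{n+1})\|_{\lambda_{n+1}}+\|\sigma(\zeta_{n+1})\|_{\lambda_{n+1}}\le C\Big(\frac{\eps_{n+1}\nu}{\lambda_{n+1}}+\lambda^{-2}\Big)\le\eps_{n+2}^4.\]
This is \eqref{ind1} for $n+1$, and the induction is complete.

\smallskip
\emph{Step 3: the limit.} By \eqref{ind2}, the difference $f_n=\zeta_n-\zeta_{n-1}$ satisfies $|f_n|\le C\eps_n$ and $|\nabla f_n|\le C\eps_n\lambda_n$. Thus $\omega_\infty(f_n,t)\le C\eps_n\min\{1,\lambda_nt\}$, and
\[\|f_n\|_{B^{\alpha_*}_{\infty,1}}\le C\eps_n\lambda_n^{\alpha_*}=C2^{-n}.\]
Since $\psi_n=0$ on $y=0$, the pairs converge in $C^1\times C^2$ to a pair $(\psi,\Phi)$ whose state belongs to $B^{\alpha_*}_{\infty,1}$. This state equals $\zeta_0$ for $|y-\frac12|\ge\frac14$, and satisfies $\rho=\sigma=0$ by \eqref{ind1}. Finally, $\sup|\Phi-\Phi_{n_0}|\le2\lambda_{n_0}^{-2}$, whereas $\Phi_{n_0}(\cdot,\frac12)$ has oscillation $2\lambda_{n_0}^{-1}$. So the periodic function $\Phi(\cdot,\frac12)$ is not constant, and \eqref{goal} holds.
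\end{proof}

\end{document}
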